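\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
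\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cd}{cd}

\begin{document}
\title[Lifting actions of torsion-free groups]
{Lifting actions of torsion-free groups from $K$-theory to Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cohomological dimensions in which every action of a
countable group on the $K$-theory of a Kirchberg algebra lifts to the algebra.
The sharp bound is two in general, and three for finitely generated $K$-groups.
For such $K$-groups this solves Katsura's lifting problem for torsion-free
polycyclic groups, right-angled Artin groups and braid groups.
The main step is to obtain, from $K_3(\Z)$, four commuting automorphisms of a
finite abelian group which have no commuting lifts.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study when an action of a torsion-free group on the
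$K$-theory of a Kirchberg algebra comes from an action on the algebra, and we
find the exact range of cohomological dimensions in which it always does.
Groups are countable and discrete, and $\cd\Gamma$ is the cohomological
dimension of $\Gamma$ over $\Z$. A Kirchberg algebra is a separable, simple,
nuclear, purely infinite $C^*$-algebra satisfying the UCT. It is either stable
or unital.

\begin{definition}
Let $A$ be a Kirchberg algebra. An {\em action of $\Gamma$ on $K_*(A)$} is a
pair of $\Z\Gamma$-module structures on $K_0(A)$ and $K_1(A)$ which fix
$[1_A]$ if $A$ is unital. It {\em lifts} if it is induced by an action of
$\Gamma$ on $A$.
\end{definition}

Katsura proved in \cite{Ka1} that all modules over a finite group have
permutation presentations exactly when its Sylow subgroups are cyclic.
He deduced in \cite{Ka2} that all actions of such groups lift, which extended
\cite{BKP} and \cite{Sp}. In \cite{Ka2} he posed the lifting problem for
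arbitrary groups, and noted that the Kirchberg--Phillips theorem solves it for
$\Z$. Our main theorem is as follows.

\begin{theorem}\label{Thm:Main}
\mbox{}
\begin{enumerate}
\item If $\cd\Gamma\leq 2$, every action of $\Gamma$ on the $K$-theory of a
Kirchberg algebra lifts.
\item If $\cd\Gamma\leq 3$, every action of $\Gamma$ on the $K$-theory of a
Kirchberg algebra with finitely generated $K$-groups lifts.
\item Some group with a finite $3$-dimensional classifying space has an action
on $K_*(A)$ which does not lift. Here $K_0(A)$ is torsion-free of finite rank
and $K_1(A)=0$.
\item The group $\Z^4$ has an action on $K_*(A)$ which does not lift, where
$K_0(A)$ is finite and $K_1(A)=0$. Every group containing $\Z^4$ has an action
on the $K$-theory of some Kirchberg algebra which does not lift.
\end{enumerate}
\end{theorem}

In (3) and (4) the algebra can be taken stable or unital. Thus two commuting
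automorphisms of $K_*(A)$ always have commuting lifts, three have them if the
$K$-groups are finitely generated, and four need not have them even if the
$K$-groups are finite. For several families of groups we get a complete answer.

\begin{corollary}\label{Cor:Main}
Let $\Gamma$ be a torsion-free virtually polycyclic group, a finitely generated
right-angled Artin group, a braid group, or a torsion-free subgroup of finite
index in $SL_n(\Z)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cd\Gamma\leq 3$.
\item[(ii)] Every action of $\Gamma$ on $K_*(A)$ lifts whenever the $K$-groups
of $A$ are finitely generated.
\item[(iii)] Every action of $\Gamma$ on $K_*(A)$ lifts whenever the $K$-groups
of $A$ are finite.
\end{enumerate}
\end{corollary}

Outer actions of poly-$\Z$ groups on Kirchberg algebras were studied by Izumi
and Matui \cite{IM}. The work of Meyer \cite{Me2} and of Gabe and Szab\'o
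\cite{GS} classifies outer actions of torsion-free amenable groups on stable
Kirchberg algebras by bundles over $B\Gamma$. In that setting, part (1) of
Theorem~\ref{Thm:Main} is an immediate consequence by obstruction theory, in
the manner of Cooke \cite{Ck}. The content of the theorem lies in dimensions
three and four, where the obstruction groups are no longer zero.

The closest negative result that we know is due to Treumann \cite{Tr}.
Adapting Carlsson's counterexample \cite{Ca} to Steenrod's problem, he found a
module over an elementary abelian $2$-group which is not realizable over
$2$-complete $K$-theory. His argument uses a non-zero Steenrod operation in the
cohomology of the group. All such operations on $H^*(\Z^4,\F_2)$ vanish, so a
different source of examples is needed. It is provided by the next theorem,
which is the hardest step of the paper.

\begin{definition}
Let $m$ be even. A homomorphism
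$\theta=(\theta_1,\ldots,\theta_4)\colon\Lambda\to(\Z/m)^4$ is {\em essential}
if the cup product $\theta_1\theta_2\theta_3\theta_4\in H^4(\Lambda,\F_2)$ is
non-zero on some class in $H_4(\Lambda,\Z)$.
\end{definition}

For example, the reduction map $\Z^4\to(\Z/m)^4$ is essential.

\begin{theorem}\label{Thm:TecMain}
There are a power $m$ of $2$ and a finite abelian $2$-group $M$ with an action
of $(\Z/m)^4$ which have the following property. Let $\Lambda$ act on $M$
through an essential homomorphism, and let $\Lambda$ act on a separable
$C^*$-algebra $A$ with $K_1(A)=0$. Then the $\Z\Lambda$-module $M$ is not a
direct summand of $K_0(A)$.
\end{theorem}

We obtain $M$ from a class in algebraic $K$-theory with supports, and we do not
exhibit matrices. Roberts and Srinivas \cite{RS} used $K$-theory with supports
in a similar spirit to find modules of finite length with unexpected
intersection multiplicities. The class is detected by the surjectivity of the
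trace $K_3(\Z)\to\THH_3(\Z)$, which is a theorem of B\"okstedt and Rognes
\cite{Ro}.

The plan of the paper is the following. Section~\ref{Sec:Obs} defines an
obstruction to lifting, and a characteristic class which detects it.
Section~\ref{Sec:Real} reduces the construction of actions to a problem on
$KU$-modules and proves Theorem~\ref{Thm:Main}~(1). Section~\ref{Sec:Three}
proves part (2). Section~\ref{Sec:Symb} proves Theorem~\ref{Thm:TecMain}, from
which Section~\ref{Sec:Ex} derives parts (3) and (4) and
Corollary~\ref{Cor:Main}.

\section{An obstruction to lifting actions}\label{Sec:Obs}

We identify a ring with its Eilenberg--Mac\,Lane spectrum, and tensor products
and base changes of module spectra are derived. An action of $\Lambda$ on an
object of an $\infty$-category is a functor from $B\Lambda$. The $K$-theory of
separable $C^*$-algebras refines to a functor $A\mapsto KU(A)$ with values in
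$KU$-modules (see \cite{BEL}). Let $ku$ be the connective cover of $KU$, let
$\beta$ be the Bott element, and put $R=\tau_{\leq 2}ku$.

We shall use Milnor patching \cite[Theorem 16.2.0.2 and Proposition
16.2.3.1]{SAG}. Suppose that $S=S_1\times_{S_0}S_2$ is a pull-back of
connective commutative ring spectra along maps which are surjective on $\pi_0$.
Then a connective $S$-module amounts to connective modules over $S_1$ and $S_2$
together with an equivalence of their base changes to $S_0$. It is perfect if
these two modules are perfect.

The ring $R$ is a square-zero extension of $\Z$ by $\Z[2]$
\cite[Section 7.4.1]{HA}. So it is the pull-back of two sections
$d,d_0\colon\Z\to\Z\oplus\Z[3]$ of the augmentation, where $d_0$ is the trivial
one. Let $M$ be a $\Z\Lambda$-module. If we regard $d^*M$ as a $\Z$-module
through $d_0$, we get a fibre sequence $M[3]\to d^*M\to M$ of $\Z$-modules with
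$\Lambda$-action.

\begin{definition}
We write $\kappa_M\in\Ext^4_{\Z\Lambda}(M,M)$ for the boundary map of this
sequence.
\end{definition}

The construction is an exact functor of $M$. Hence $\kappa$ commutes with
restriction along group homomorphisms, and
\begin{equation}\label{Eq:nat}
\kappa_{M'}\circ f=\pm f\circ\kappa_M
\qquad\text{for } f\in\Ext^i_{\Z\Lambda}(M,M').
\end{equation}
In particular, if $\kappa_M=0$ then $\kappa$ vanishes on all direct summands of
$M$.

\begin{proposition}\label{Prop:kappa}
We have $\kappa_M=0$ if and only if there is a connective $R$-module
$\tilde M$ with $\Lambda$-action such that $\tilde M\otimes_R\Z\simeq M$.
This holds for $M=K_0(A)$ if $\Lambda$ acts on a separable $C^*$-algebra $A$
with $K_1(A)=0$.
\end{proposition}

\begin{proof}
By patching, $\tilde M$ exists if and only if there is an equivariant
equivalence $d_0^*M\to d^*M$. After composing with an automorphism of $M$, we
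may require it to reduce to the identity of $M$. Any map which reduces to the
identity is an equivalence, and by adjunction such maps are the sections of
$d^*M\to M$. This proves the first assertion.

For the second, the $ku$-module $X=\tau_{\geq0}KU(A)$ has homotopy groups
$K_0(A)[\beta]$. So $X\otimes_{ku}\Z=X/\beta$ is $K_0(A)$, and we can take
$\tilde M=X\otimes_{ku}R$.
\end{proof}

We detect $\kappa_M$ by means of first order deformations of $M$. Let $\Z[\e]$
be the ring of dual numbers. For $S=\Z$ or $S=R$, let
$S_\e=S\times_\Z\Z[\e]$, which is the trivial square-zero extension of $S$ by
$\Z$. The topological Hochschild homology $\THH(S_\e)$ is graded by the weight
in $\e$, and its weight zero part is $\THH(S)$. The weight one part of the
cyclic bar construction is the free cyclic object on the simplicial object
defining $\THH(S;\Z)$. So the weight one part of $\THH(S_\e)$ is
$S^1_+\otimes\THH(S;\Z)$ (see \cite{DGM}). Projecting to it and collapsing
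$S^1_+$ to $S^1$ gives a map
\[
q\colon\THH(S_\e)\longrightarrow\Sigma\THH(S;\Z).
\]
It is natural in $S$ and in the coefficient module. Hence the endomorphism
$s_n$ of $S_\e$ given by $\e\mapsto n\e$ satisfies $q\circ s_n\simeq nq$.

A perfect $S_\e$-module $N$ with $\Lambda$-action gives a map from
$\Sigma^\infty_+B\Lambda$ to the algebraic $K$-theory $K(S_\e)$. Compose it with
the Dennis trace $\tr$ and with $q$. The target is a $\Z$-module, naturally in
$S$, so the composite extends linearly to $\Z\otimes B\Lambda_+$.

\begin{definition}
We write $\tau_N\colon H_4(\Lambda,\Z)\to\THH_3(S;\Z)$ for the induced map on
$\pi_4$.
\end{definition}

The map $\tau_N$ is compatible with restriction along group homomorphisms and
with base change along $R\to\Z$. It is zero if $N$ is extended from $S$, and
$\tau_{s_n^*N}=n\tau_N$. Recall that $\THH_3(\Z)\cong\Z/2$ and $\THH_4(\Z)=0$.
For $R$ the answer is different.

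\begin{lemma}\label{Lem:THH}
$\THH_3(R;\Z)\cong\Z$.
\end{lemma}

\begin{proof}
The cofibre $R/\bS$ of the unit is $2$-connective. The $s$-th quotient of the
skeletal filtration of $\THH(R;\Z)$ is $\Sigma^s\Z\otimes(R/\bS)^{\otimes s}$.
It is $\Z$ for $s=0$, and it is $6$-connective for $s\geq2$. Therefore
$\THH_3(R;\Z)\cong H_2(R/\bS,\Z)\cong H_2(R,\Z)$. The maps $MU\to ku\to R$ are
isomorphisms on $\pi_i$ for $i\leq3$, so this group is $H_2(MU,\Z)\cong\Z$.
\end{proof}

\begin{proposition}\label{Prop:tau}
Let $N$ be a finite $\Z[\e][\Lambda]$-module which is perfect over $\Z[\e]$,
and put $M=N/\e N$. If $\tau_N\neq0$, then $\kappa_M\neq0$.
\end{proposition}

\begin{proof}
The groups $\operatorname{Tor}^{\Z[\e]}_i(N,\Z)$ with $i\geq1$ are all equal to
$\ker\e/\e N$, and they vanish for large $i$. So the base change of $N$ to $\Z$
is $M$, and $N$ is an extension of $M$ by $M$. Let
$\xi\in\Ext^1_{\Z\Lambda}(M,M)$ be its class.

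Suppose that $\kappa_M=0$, and take $\tilde M$ as in
Proposition~\ref{Prop:kappa}. It is perfect over $R$ because $M$ is perfect
over $\Z$. Patching $\tilde M$ and $N$ along $M$ gives a perfect $R_\e$-module
$\tilde N$ with $\Lambda$-action.

Let $n$ be the order of $M$. The module $s_n^*N$ is an extension of $M$ by $M$
with class $n\xi=0$. A $\Z\Lambda$-linear splitting extends to an isomorphism
$M\otimes\Z[\e]\to s_n^*N$ which reduces to the identity of $M$. Since
$s_n^*\tilde N$ is patched from $\tilde M$ and $s_n^*N$, it is equivalent to
$\tilde M\otimes_RR_\e$. Hence $n\tau_{\tilde N}=0$. Lemma~\ref{Lem:THH} gives
$\tau_{\tilde N}=0$, and base change to $\Z$ gives $\tau_N=0$.
\end{proof}

\section{Realizable modules and actions on Kirchberg algebras}\label{Sec:Real}

\begin{definition}
Let $M$ be a $\Z\Gamma$-module and $u\in M^\Gamma$. The pair $(M,u)$ is
{\em realizable} if there is a $KU$-module $X$ with $\Gamma$-action such that
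$\pi_0X\cong M$ as $\Z\Gamma$-modules, $\pi_1X=0$, and $u$ is the class of an
equivariant map $KU\to X$. Here $\Gamma$ acts trivially on $KU$.
\end{definition}

The next proposition adapts the method of \cite{Me2} so as to keep track of the
unit.

\begin{proposition}\label{Prop:real}
Let $\Gamma$ act on $K_*(A)$. Put $u=[1_A]$ if $A$ is unital, and $u=0$
otherwise. If $(K_0(A),u)$ and $(K_1(A),0)$ are realizable, then the action
lifts.
\end{proposition}

\begin{proof}
Let $X$ be the sum of a realization of the first pair and the suspension of a
realization of the second, and let $Y$ be the cofibre of $u\colon KU\to X$.

By \cite{BEL}, the localization $KK^\Gamma$ of the category of separable
$\Gamma$-$C^*$-algebras at the $KK^\Gamma$-equivalences is a stable
$\infty$-category. Its homotopy category is Kasparov's category, with the
triangles and countable sums of \cite{MN}. So $KU(-)$ descends to an exact
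functor $\Phi$ from $KK^\Gamma$ to $KU$-modules with $\Gamma$-action, which
preserves countable sums.

Let $\cL\subset KK^\Gamma$ be the smallest class which contains $C_0(\Gamma)$
and is closed under equivalences, suspensions, cones and countable sums.
The object $\Phi(C_0(\Gamma))$ is the free object $KU[\Gamma]$, and
$KK^\Gamma_*(C_0(\Gamma),B)\cong K_*(B)$ for all $B$ by the adjunction between
induction and restriction \cite{MN}. It follows that $\Phi$ is fully faithful
on maps out of objects of $\cL$. Since $Y$ has countable homotopy groups, it is
the colimit of a sequence obtained from $0$ by attaching countably many free
cells at each step. Hence $Y\simeq\Phi(D)$ for some $D\in\cL$, and the boundary
map $Y\to\Sigma KU$ comes from a class in $KK^\Gamma_1(D,\C)$.

Any class in a group $KK_1^\Gamma(D_1,D_2)$ is represented by a cycle for
$D_1\otimes\cK(\ell^2\Gamma)$ whose operator is invariant \cite{Me1}. So it is
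the boundary of an equivariantly semisplit extension
\[
0\to\cK(\cH)\to D'\to D_1\otimes\cK(\ell^2\Gamma)\to0,
\]
where $\cH$ is a $\Gamma$-Hilbert $D_2$-module. By adding a degenerate cycle we
may assume that $D_2$ is a direct summand of $\cH$. One consequence is that
every object of $\cL$ is equivalent to a nuclear algebra. These algebras
satisfy the UCT, since $C_0(\Gamma)$ does. We thus take $D$ nuclear, and apply
the construction to our class in $KK_1^\Gamma(D,\C)$. This gives a nuclear UCT
algebra $D'$ with $\Phi(D')\simeq X$. The projection $e\in\cK(\cH)$ onto the
summand $\C$ is invariant, and its class in $K_0(D')$ is $u$.

Represent the Cuntz algebra $\cO_2$ unitally on $\ell^2$ and put
$D''=D'\otimes\cK+1\otimes\cO_2$, with $\Gamma$ acting on the first factor.
This is a unital nuclear UCT algebra, and a corner embedding $D'\to D''$ is an
isomorphism on $K$-theory. Choose a faithful unital covariant representation of
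$D''$ on a separable Hilbert space $H$ whose image contains no non-zero compact
operator. By Kumjian's theorem \cite{Ku}, the Cuntz--Pimsner algebra $B$ of the
correspondence $H\otimes D''$ is a unital Kirchberg algebra, and $D''\to B$ is
a $KK$-equivalence. The diagonal action on $H\otimes D''$ extends the action on
$D''$ to $B$.

Now $B\otimes\cK$ or $eBe$, according as $A$ is stable or unital, is a
Kirchberg algebra with a $\Gamma$-action whose $K$-theory is equivariantly
isomorphic to $K_*(A)$. By the Kirchberg--Phillips theorem \cite{Ph}, this
isomorphism is induced by an isomorphism with $A$.
\end{proof}

Let $E$ be an associative $KU$-algebra, $X$ an $E$-module with $\pi_1X=0$, and
$u\in\pi_0X$. Let $G$ be the homotopy stabilizer of $u\in\Omega^\infty X$ in
$GL_1(E)$. Then $\pi_0G$ is the stabilizer of $u$ in $(\pi_0E)^\times$, and
there is an exact sequence
\begin{equation}\label{Eq:stab}
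\pi_2E\xrightarrow{\ f\mapsto fu\ }\pi_2X\longrightarrow\pi_1G
\longrightarrow\pi_1E.
\end{equation}

\begin{lemma}\label{Lem:stab}
Suppose that $\cd\Gamma\leq2$, or that $\cd\Gamma\leq3$ and $\pi_1G=0$.
Then every homomorphism $\Gamma\to\pi_0G$ is induced by a map
$B\Gamma\to BGL_1(E)$ for which $u$ is the class of an equivariant map
$KU\to X$.
\end{lemma}

\begin{proof}
The obstructions to lifting $B\Gamma\to B\pi_0G$ through the Postnikov tower of
$BG$ lie in the groups $H^{i+2}(\Gamma,\pi_iG)$ for $i\geq1$, which all vanish.
A map $B\Gamma\to BG$ is a map to $BGL_1(E)$ together with a homotopy fixed
point of $\Omega^\infty X$ in the component of $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}~(1)]
Given $(M,u)$, choose a $KU$-module $X$ with $\pi_0X=M$ and $\pi_1X=0$.
The algebra $E=\End_{KU}(X)$ has $\pi_0E=\End(M)$ by the universal coefficient
sequence. So $(M,u)$ is realizable by Lemma~\ref{Lem:stab}, and
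Proposition~\ref{Prop:real} applies.
\end{proof}

\section{Finitely generated abelian groups}\label{Sec:Three}

The algebra $E$ just used has $\pi_1E=\Ext^1_\Z(M,M)$, which is not zero when
$M$ has torsion. We now replace it by an algebra with no odd homotopy. To do
so, we treat primes as variables, so that $\End(M)$ acquires a basis which is
closed under composition.

\begin{proposition}\label{Prop:even}
Let $M$ be a finitely generated abelian group and $M'\subset M$ an
$\End(M)$-submodule. There are an associative $KU$-algebra $E$ and a map of
$E$-modules $X'\to X$ such that $E$, $X'$ and $X$ have no odd homotopy,
$\pi_0E=\End(M)$, and $\pi_0X'\to\pi_0X$ is the inclusion $M'\to M$.
\end{proposition}

\begin{proof}
Write $M=\bigoplus_{i\in I}\Z/n_i$, where $I$ is finite and each $n_i$ is zero
or a prime power. Then $M'=\bigoplus_id_i\Z/n_i$ with $d_i\geq0$ dividing
$n_i$. Let $p_1,\ldots,p_r$ be the primes dividing the non-zero numbers among
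the $n_i$ and $d_i$. Let $\Pi$ be the free commutative monoid on
$z_1,\ldots,z_r$. Define pointed $\Pi$-sets by $S_0=\Pi_+$ and
$S_{p_j^k}=\Pi_+/z_j^k\Pi_+$ for $k\geq0$. Call a pointed $\Pi$-set {\em good}
if it is a finite wedge of sets of these kinds.

For a pointed $\Pi$-set $S$, let $\Z[S]$ be its reduced linearization and put
\[
F(S)=\Z[S]/(z_1-p_1,\ldots,z_r-p_r).
\]
We have $F(S_n)=\Z/n$. The sequence $z_1-p_1,\ldots,z_r-p_r$ is regular on
$\Z[S]$ when $S$ is good.

Let $T(n,n')$ be the pointed $\Pi$-set of pointed $\Pi$-maps $S_n\to S_{n'}$.
Evaluation at $1$ identifies it with $S_{n'}$ if $n=0$, and with
\[
z_j^{\max(l-k,0)}S_{p_j^l}\cong S_{p_j^{\min(k,l)}}
\qquad\text{if } n=p_j^k,\ n'=p_j^l.
\]
In the remaining cases it is a point. So it is good, and in every case the
natural map $F(T(n,n'))\to\Hom(\Z/n,\Z/n')$ is bijective. Put
\[
T=\bigvee_{i,i'\in I}T(n_i,n_{i'}),\qquad S=\bigvee_{i\in I}S_{n_i},
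\]
so that $F(T)=\End(M)$ and $F(S)=M$. Let $S'\subset S$ consist of the elements
whose image in $M$ lies in $M'$. It is stable under $\Pi$ and $T$. Its $i$-th
wedge summand is a point if $d_i=0$, and otherwise it consists of the multiples
of the monomial corresponding to $d_i$. So $S'$ is good and $F(S')=M'$.

The functor $KU[-]=KU\otimes\Sigma^\infty(-)$ from pointed $\Pi$-sets to modules
over the commutative ring spectrum $KU[\Pi_+]$ is lax monoidal. The sets
$T(n_i,n_{i'})$ form a category with finite object set $I$, enriched in pointed
$\Pi$-sets. Hence $KU[T]$ is an associative $KU[\Pi_+]$-algebra, and
$KU[S']\to KU[S]$ is a map of $KU[T]$-modules.

The quotient of an even commutative ring spectrum by a non-zero-divisor is an
associative algebra over it \cite[Corollary 3.2]{An}. So the tensor product $P$
over $KU[\Pi_+]$ of the quotients $KU[\Pi_+]/(z_j-p_j)$ is an associative
$KU[\Pi_+]$-algebra. Let $E$, $X'$ and $X$ be the tensor products of $KU[T]$,
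$KU[S']$ and $KU[S]$ with $P$ over $KU[\Pi_+]$. By regularity their homotopy
groups are $F(T)[\beta^{\pm1}]$, $F(S')[\beta^{\pm1}]$ and
$F(S)[\beta^{\pm1}]$. The products are the expected ones, because they are
induced from those of $\Z[T]$, $\Z[S']$ and $\Z[S]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}~(2)]
Let $M$ be a $\Z\Gamma$-module which is finitely generated as an abelian group,
and let $u\in M^\Gamma$. Apply Proposition~\ref{Prop:even} with
$M'=\End(M)u$. Let $G$ be the homotopy stabilizer of $u\in\Omega^\infty X'$ in
$GL_1(E)$. The map $\pi_2E\to\pi_2X'$ in \eqref{Eq:stab} is onto by the choice
of $M'$, and $\pi_1E=0$. Hence $\pi_1G=0$. By Lemma~\ref{Lem:stab}, $\Gamma$
acts on $X'$ and $X$ through $GL_1(E)$, and there is an equivariant map
$KU\to X'\to X$ with class $u$. Thus $(M,u)$ is realizable, and
Proposition~\ref{Prop:real} applies.
\end{proof}

\section{Symbols of commuting unipotent automorphisms}\label{Sec:Symb}

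The aim of this section is Theorem~\ref{Thm:TecMain}. By
Proposition~\ref{Prop:tau}, we have to find a finite module $N$ with
$\tau_N\neq0$.

Here $K$ denotes non-connective algebraic $K$-theory, and we use its
additivity, localization and projective bundle theorems \cite{TT,BGT}.
Categories are small, idempotent complete, stable and $\Z$-linear, and their
tensor products are over $\Z$. For such a category $\cC$, put
$\cC[w]=\cC\otimes\Perf(\Z[w])$. For $a\in K_n(\cC[w])$, let $a(0)$ and $a(1)$
in $K_n(\cC)$ be its values at $w=0$ and $w=1$.

Let $\cN$ be the category of perfect complexes over $\Z[x]$ supported at $x=0$.
The forgetful functor $U\colon\cN\to\Perf(\Z)$ has a natural endomorphism $\nu$
given by $x$, which is nilpotent on each object. The natural automorphism
$1-\nu$ gives a loop in the space of maps $K(\cC\otimes\cN)\to K(\cC)$, and
hence a homomorphism
\[
c\colon K_{n-1}(\cC\otimes\cN)\longrightarrow K_n(\cC)
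\]
which is natural in $\cC$. The following lemma is a form of the fundamental
theorem of $K$-theory. We include the proof because the description of $c$
matters.

\begin{lemma}\label{Lem:fund}
For every $a\in K_n(\cC[w])$ there is $b\in K_{n-1}(\cC\otimes\cN)$ with
$c(b)=a(1)-a(0)$.
\end{lemma}

\begin{proof}
Write $K'(-)=K(\cC\otimes-)$, and abbreviate $K'(\Perf(-))$ to $K'(-)$.
Let $\bP^1$ have coordinates $x$ and $w=1/x$. There is a fibre sequence
\[
K'(\cN)\xrightarrow{\ i\ }K'(\bP^1)\xrightarrow{\ j\ }K'(\Z[w]),
\]
whose boundary map we call $\partial$. The sheaves $\cO$ and $\cO(-1)$ identify
$K'(\bP^1)$ with two copies of $K'(\Z)$. So, on homotopy groups, the image of
$j$ consists of the constants, and
$\gamma=[\cO]-[\cO(-1)]\colon K'(\Z)\to K'(\bP^1)$ is injective. The standard
trivialization of $\cO(-1)$ on $\Spec\Z[w]$ gives a null-homotopy of $j\gamma$,
and therefore a lift $\tilde\gamma\colon K'(\Z)\to K'(\cN)$ of $\gamma$.

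The resolution of the diagonal of $\bP^1$ gives a cofibre sequence
\[
U(F)\otimes\cO(-1)\longrightarrow U(F)\otimes\cO\longrightarrow F,
\]
natural in $F\in\cN$. Its first map is $x-\nu$ on $\Spec\Z[x]$ and $1-w\nu$ on
$\Spec\Z[w]$. By additivity, $i\simeq\gamma U=i\tilde\gamma U$. Consequently
$\mathrm{id}-\tilde\gamma U\simeq\partial c'$, where
$c'\colon K'(\cN)\to\Omega K'(\Z[w])$ is the difference of two null-homotopies
of $j\gamma U$. One comes from the trivialization, and the other from $ji=0$.
They are induced by the isomorphisms $1$ and $1-w\nu$ between the restrictions
of $U(F)\otimes\cO(-1)$ and $U(F)\otimes\cO$. So, up to sign, $c'$ is the loop
given by the natural automorphism $1-w\nu$ of $U(F)[w]$. Its value at $w=0$ is
zero, and its value at $w=1$ is $\pm c$.

Put $b=\partial a$. Then $\gamma Ub=ib=0$, so $Ub=0$ and $b=\partial c'(b)$.
Thus $a-c'(b)$ is constant, and $a(1)-a(0)=\pm c(b)$. Change the sign of $b$ if
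necessary.
\end{proof}

From now on, $\cC$ is the category of perfect $\Z[\e]$-complexes which vanish
after inverting $2$. Put $B=\Z[\e][x_1,\ldots,x_4]$. Then
$\cC\otimes\cN^{\otimes4}$ is the category of perfect $B$-complexes supported at
the maximal ideal $\mathfrak m=(2,\e,x_1,\ldots,x_4)$. Applying $c$ in each
variable and forgetting the support gives the {\em symbol}
\[
\sigma\colon K_0(\cC\otimes\cN^{\otimes4})\longrightarrow K_4(\cC)
\longrightarrow K_4(\Z[\e]).
\]
An object $N$ is a perfect $\Z[\e]$-complex on which $\Z^4$ acts through
$1-x_1,\ldots,1-x_4$. By construction, $\sigma[N]$ is the composite
\[
\bS^4\longrightarrow\Sigma^\infty_+B\Z^4\longrightarrow K(\Z[\e]),
\]
where the first map is the smash product of four copies of the stable splitting
of the circle. That map represents the fundamental class $[\Z^4]$ of the torus.
Hence
\begin{equation}\label{Eq:symb}
\tau_N[\Z^4]=q(\tr\sigma[N])\in\THH_3(\Z)\cong\Z/2.
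\end{equation}

The trace from $K_3(\Z)\cong\Z/48$ to $\THH_3(\Z)$ is surjective \cite{Ro}.
Fix $\lambda\in K_3(\Z)$ with $16\lambda=0$ and $\tr\lambda\neq0$. We write
$\{v\}$ for the class of a unit $v$ in $K_1$.

\begin{lemma}\label{Lem:class}
The element $\lambda\cdot\{1+\e\}\in K_4(\Z[\e])$ is in the image of $\sigma$,
and $q(\tr(\lambda\cdot\{1+\e\}))\neq0$.
\end{lemma}

\begin{proof}
Put $W=w_1w_2w_3w_4$, and consider
$\lambda\cdot\{1+\e W\}\in K_4(\Z[\e][w_1,\ldots,w_4])$. After inverting $2$ in
the ring, it equals $16\lambda\cdot\{1+\e W/16\}=0$. By localization it comes
from some $a\in K_4(\cC[w_1,\ldots,w_4])$.

Let $\Delta_i$ be evaluation at $w_i=1$ minus evaluation at $w_i=0$.
Lemma~\ref{Lem:fund} gives $b_1\in K_3(\cC[w_2,w_3,w_4]\otimes\cN)$ with
$c(b_1)=\Delta_1a$. Apply the lemma to $b_1$ and the variable $w_2$, and
continue in this way. Since $c$ is natural, it commutes with evaluation in the
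other variables. We end with $b_4\in K_0(\cC\otimes\cN^{\otimes4})$ such that
\[
\sigma(b_4)=\Delta_1\Delta_2\Delta_3\Delta_4(\lambda\cdot\{1+\e W\})
=\lambda\cdot\{1+\e\}.
\]

The trace is multiplicative, and $\tr\{1+\e\}=d\log(1+\e)=d\e-\e\,d\e$.
So the weight one component of $\tr(\lambda\cdot\{1+\e\})$ is
$\tr(\lambda)\,d\e$. We have
$\THH(\Z[\e])\simeq\THH(\Z)\otimes\THH(\bS[\e])$, and the weight one part of
the second factor is $\bS\oplus\Sigma\bS$ with generators $\e$ and $d\e$.
Therefore $\tr(\lambda)\,d\e\neq0$. Finally, $q$ is injective on $\pi_4$ of the
weight one part because $\THH_4(\Z)=0$.
\end{proof}

It remains to pass from complexes to modules. The argument is standard
(cf.\ \cite{RS}).

\begin{lemma}\label{Lem:modules}
The group $K_0(\cC\otimes\cN^{\otimes4})$ is generated by the classes of objects
which are finite $B$-modules in degree $0$.
\end{lemma}

\begin{proof}
The modules $B_k=B/(2^k,x_1^k,\ldots,x_4^k)$ are Koszul complexes, so they are
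objects of the category. Let $F$ be an object with homology in degrees $[s,s']$,
where $s<s'$. The colimit over $k$ of the groups $\Hom(B_k[s],F)$ is the
corresponding local cohomology group of $F$. This is the finite group $H_s(F)$,
since $F$ is supported at $\mathfrak m$. So some map $B_k^r[s]\to F$ is
surjective on $H_s$. Its cone has homology in degrees $[s+1,s']$, and we
conclude by induction on $s'-s$.
\end{proof}

\begin{proposition}\label{Prop:M}
There are a power $m$ of $2$ and a finite abelian $2$-group $M$ with an action
of $(\Z/m)^4$ such that $\kappa_M\in\Ext^4_{\Z\Lambda}(M,M)$ is non-zero for
every essential homomorphism $\Lambda\to(\Z/m)^4$.
\end{proposition}

\begin{proof}
By \eqref{Eq:symb} and Lemmas~\ref{Lem:class} and~\ref{Lem:modules}, there is a
finite $B$-module $N$, supported at $\mathfrak m$ and perfect over $\Z[\e]$,
with $\tau_N[\Z^4]\neq0$. The operators $1-x_i$ are unipotent on the finite
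$2$-group $N$. So the action of $\Z^4$ factors through $(\Z/2^k)^4$ for some
$k\geq1$.

For this finite group, $\tau_N$ is evaluation against some class
$y\in H^4((\Z/2^k)^4,\F_2)$, by the universal coefficient theorem. Put
$m=2^{k+1}$. The inflation $H^i(\Z/2^k,\F_2)\to H^i(\Z/m,\F_2)$ is zero for
$i\geq2$. By the K\"unneth formula, the inflation of $y$ to $(\Z/m)^4$ is either
zero or the product of the four classes of degree one. It is not zero, because
its restriction to $\Z^4$ is not. Hence $\tau_N\neq0$ on $H_4(\Lambda,\Z)$ for
every essential $\Lambda\to(\Z/m)^4$. By Proposition~\ref{Prop:tau},
$M=N/\e N$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:TecMain}]
Take $M$ from Proposition~\ref{Prop:M}. The class $\kappa$ vanishes on $K_0(A)$
by Proposition~\ref{Prop:kappa}, and so on its direct summands by
\eqref{Eq:nat}.
\end{proof}

\section{Actions which do not lift}\label{Sec:Ex}

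Let $m$ and $M$ be as in Proposition~\ref{Prop:M}. Every countable abelian group
is $K_0(A)$ for a Kirchberg algebra $A$ with $K_1(A)=0$, and $A$ can be chosen
stable, or unital with $[1_A]=0$.

\begin{proposition}\label{Prop:ind}
Suppose that a subgroup $\Lambda$ of $\Gamma$ has an essential homomorphism to
$(\Z/m)^4$. If $K_0(A)=\Z\Gamma\otimes_{\Z\Lambda}M$ and $K_1(A)=0$, then the
action of $\Gamma$ on $K_*(A)$ does not lift.
\end{proposition}

\begin{proof}
The restriction of the induced module to $\Lambda$ has $M$ as a direct summand,
so Theorem~\ref{Thm:TecMain} applies.
\end{proof}

The case $\Lambda=\Z^4$ is Theorem~\ref{Thm:Main}~(4). Note that $K_0(A)$ is
finite when $\Lambda$ has finite index.

\begin{proof}[Proof of Corollary~\ref{Cor:Main}]
Theorem~\ref{Thm:Main}~(2) shows that (i) implies (ii), and (ii) trivially
implies (iii). Suppose that $\cd\Gamma\geq4$. By Proposition~\ref{Prop:ind}, it
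is enough to find a subgroup $\Lambda$ of finite index and an essential
$\theta\colon\Lambda\to(\Z/m)^4$. A homomorphism is essential if it is onto on
some subgroup isomorphic to $\Z^4$.

The dimension of a right-angled Artin group is the largest size of a clique in
its graph. A clique with four vertices gives a retraction onto $\Z^4$.

The braid group on $n$ strands has dimension $n-1$, so $n\geq5$. Let $\Lambda$
be the pure braid group, and let $\theta$ record the linking numbers of the
first strand with the strands $2,\ldots,5$. The full twists on the first $j$
strands, for $2\leq j\leq5$, commute, and $\theta$ is given on them by a
unitriangular matrix.

A torsion-free subgroup $\Gamma$ of finite index in $SL_n(\Z)$ has dimension
$n(n-1)/2$, so $n\geq4$. Choose a positive multiple $l$ of $m$ such that
$\Gamma$ contains the four commuting matrices $1+le_{ij}$ with $i\in\{1,2\}$ and
$j\in\{3,4\}$. Let $\Lambda=\{g\in\Gamma\mid g\equiv1\bmod l\}$, and let
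$\theta(g)$ consist of the four numbers $g_{ij}/l$ modulo $m$.

Finally, let $\Gamma$ be virtually polycyclic, and put $h=\cd\Gamma$. It has a
subgroup $G_h$ of finite index, where $G_0=1$ and $G_j=G_{j-1}\rtimes\Z$.
We construct by induction subgroups $\Lambda_j\subset G_j$ of finite index,
homomorphisms $\theta_1,\ldots,\theta_i\colon\Lambda_j\to\Z/m$ with
$i=\min(j,4)$, and classes $\zeta_j\in H_i(\Lambda_j,\Z)$ on which
$\theta_1\cdots\theta_i$ is odd. For $j\leq4$, the class $\zeta_j$ will generate
$H_j(\Lambda_j,\Z)\cong\Z$.

Let $\varphi$ be the automorphism of $G_{j-1}$ which defines $G_j$. A finitely
generated group has finitely many subgroups of a given index and finitely many
homomorphisms to $\Z/m$. So some positive power $\varphi^r$ preserves
$\Lambda_{j-1}$ and the homomorphisms already chosen. If $j\leq4$, we may assume
that it also fixes $\zeta_{j-1}$, by doubling $r$. Put
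$\Lambda_j=\Lambda_{j-1}\rtimes_{\varphi^r}\Z$, and extend the homomorphisms by
zero on $\Z$. If $j>4$, let $\zeta_j$ be the image of $\zeta_{j-1}$. If
$j\leq4$, let $\theta_j$ be the projection to $\Z$ modulo $m$. The Wang sequence
then gives a generator $\zeta_j$ of $H_j(\Lambda_j,\Z)$ whose cap product with
the projection is the image of $\zeta_{j-1}$. This completes the induction, and
we take $\Lambda=\Lambda_h$.
\end{proof}

For Theorem~\ref{Thm:Main}~(3), we move the obstruction from degree four to
degree three by means of an abelian group with very few endomorphisms. The
construction of that group follows the idea of Corner \cite{Co}.

\begin{lemma}\label{Lem:rigid}
There are a finite quotient $Q$ of $\Z^4$ and a $\Z Q$-module $M'$, torsion-free
of finite rank, such that $Q$ commutes with all endomorphisms of the abelian
group $M'$, and $\kappa_{M'}\neq0$ over $\Z^4$.
\end{lemma}

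\begin{proof}
Put $\Lambda=\Z^4$. For a multiple $n$ of $m$, let $P_n=\Z[\Lambda/n\Lambda]^r$,
where $r$ is large enough that there is a surjection $P_m\to M$. Put
$M^\vee=\Ext^1_\Z(M,\Z)$. Poincar\'e duality and Shapiro's lemma give
\[
\Ext^4_{\Z\Lambda}(M,P_n)\cong H^3(\Lambda,M^\vee\otimes P_n)
\cong H_1(\Lambda,M^\vee\otimes P_n)\cong(n\Lambda\otimes M^\vee)^r.
\]
Under these isomorphisms, the projection $P_n\to P_m$ induces the inclusion
$n\Lambda\to m\Lambda$. So it induces zero for $n=m|M|$. Fix this $n$, put
$Q=\Lambda/n\Lambda$, and let $L$ be the kernel of $P_n\to M$. Let
$\delta\in\Ext^1_{\Z\Lambda}(M,L)$ be the class of the extension. Composition
with $\delta$ is injective on $\Ext^4_{\Z\Lambda}(M,M)$, so
$\delta\kappa_M\neq0$.

Choose a $\Z$-basis $e_1,\ldots,e_s$ of $L$ and algebraically independent
$2$-adic integers $\alpha_1,\ldots,\alpha_s$. Put $v=\sum_i\alpha_ie_i$ and
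$L_\Q=L\otimes\Q$, and define
\[
M'=(L\otimes\Z_2)\cap(L_\Q+\Q[Q]v)\subset L\otimes\Q_2.
\]
The quotient $M'/L$ is uniquely $2$-divisible, so
$\Ext^*_{\Z\Lambda}(M,M'/L)=0$. If $\iota\colon L\to M'$ is the inclusion, it
follows that $\iota\delta\kappa_M\neq0$. By \eqref{Eq:nat},
$\kappa_{M'}\neq0$.

The $2$-adic completion of $M'$ is $L\otimes\Z_2$. So an endomorphism $f$ of
$M'$ extends to a $\Q_2$-linear endomorphism of $L\otimes\Q_2$. For
$y\in L_\Q$, write $f(y)=g(y)+\rho(y)v$ with $\Q$-linear maps
$g\colon L_\Q\to L_\Q$ and $\rho\colon L_\Q\to\Q[Q]$. The element
\[
f(v)=\sum_i\alpha_ig(e_i)+\sum_{i,j}\alpha_i\alpha_j\rho(e_i)e_j
\]
lies in $L_\Q+\Q[Q]v$. Comparing the terms of degree two in the $\alpha_i$
shows that $\rho(y)y=0$ for all $y$. Since $L_\Q$ is free over $\Q[Q]$, which is
a product of fields, the elements $y$ with zero annihilator span $L_\Q$. Hence
$\rho=0$. Comparing the terms of degree one shows that $g$, and so $f$, is
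multiplication by an element of $\Q[Q]$. It therefore commutes with $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}~(3)]
Take $Q$ and $M'$ as in Lemma~\ref{Lem:rigid}. For a group $G$ acting on $M'$,
there is an exact sequence
\[
H^4(G,\End(M'))\longrightarrow\Ext^4_{\Z G}(M',M')
\longrightarrow H^3(G,\Ext^1_\Z(M',M')),
\]
natural in $G$. The module $\End(M')$ is torsion-free with trivial action.
So $H^4(\Z^4,\End(M'))$ is torsion-free, and the map to it from the torsion
group $H^4(Q,\End(M'))$ is zero. Since $\kappa_{M'}\neq0$ over $\Z^4$, the class
$\kappa_{M'}$ over $Q$ does not come from $H^4(Q,\End(M'))$. Its image
$\bar\kappa\in H^3(Q,\Ext^1_\Z(M',M'))$ is therefore non-zero.

Let $Y$ be a finite $3$-dimensional simplicial complex with a $3$-connected map
to $BQ$. Then $\bar\kappa$ is non-zero on $Y$. By the Kan--Thurston theorem in
the form of \cite{Ma,Le}, there are a finite aspherical $3$-dimensional complex
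$B\Gamma$ and a map $B\Gamma\to Y$ which is an isomorphism on homology and
cohomology for all local coefficients on $Y$. So $\bar\kappa$ is non-zero on
$\Gamma$, and $\kappa_{M'}\neq0$ over $\Gamma$. By
Proposition~\ref{Prop:kappa}, the action of $\Gamma$ on $K_*(A)=(M',0)$ does not
lift.
\end{proof}

This finishes the proof of Theorem~\ref{Thm:Main}.

\begin{remark}
Corollary~\ref{Cor:Main} cannot hold for all torsion-free groups. A group with
no non-trivial finite quotient acts trivially on every finitely generated
abelian group, and there are such groups of arbitrarily large finite dimension,
for instance the direct powers of Higman's group. We have not determined which
groups of dimension three satisfy the conclusion of
Theorem~\ref{Thm:Main}~(1). In particular, we do not know whether all actions of
$\Z^3$ lift when the $K$-groups are not finitely generated.
\end{remark}

\end{document}
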